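\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,lined,boxed]{algorithm2e}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Assumption}{Assumption}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Remark}{Remark}

\newcommand{\inr}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{An elementary proof of robust subgaussian mean estimation\\ in nearly linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Depersin and Lecu\'e proved that the mean of $N$ random vectors in $\bR^d$, with covariance at most $\Sigma$ and up to $K/300$ outliers, can be estimated at the rate
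\begin{equation}\label{eq:rate}
\sqrt{\frac{\Tr(\Sigma)}{N}}+\sqrt{\frac{\norm{\Sigma}_{op}K}{N}}
\end{equation}
with probability at least $1-\exp(-cK)-10^{-u}$, in time $\tilde O(Nd+uKd)$ and without knowing $\Sigma$. We give a short, self-contained proof of this result, with better constants. The stochastic part is Markov's inequality for a supermartingale built from a determinant. It uses no empirical process, rounding or duality. The algorithmic part replaces semidefinite programming by one explicit reweighting formula, applied a fixed number of times and analyzed by a telescoping sum.
\end{abstract}

\noindent\textbf{AMS subject classification:} 62F35\\
\textbf{Keywords:} Robustness, heavy tails, barrier method, filtering.

\section{Introduction to the robust mean estimation problem}

A mean estimator can be asked to withstand heavy tails or to withstand outliers, and the two requirements were first studied separately. On the side of heavy tails, Lugosi and Mendelson \cite{LM} showed that a second moment is enough to reach the rate \eqref{eq:rate} with confidence $1-\exp(-cK)$. This is what the empirical mean achieves on Gaussian data. Polynomial time estimators with this rate followed in \cite{Hop,CFB}. On the side of outliers, efficient algorithms appeared in \cite{DKKLMS,LRV}, and a nearly linear time one, for a constant fraction of outliers, in \cite{CDG}.

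Depersin and Lecu\'e \cite{DL} obtained both kinds of robustness from one fast algorithm. Their setting and main result are as follows. We write $[N]=\{1,\ldots,N\}$, and $\tilde O$ hides logarithmic factors.

\begin{Assumption}\label{assum}
The indices of the data $X_1,\ldots,X_N\in\bR^d$ are split into two unknown sets $\cI$ and $\cO$. The vectors $(X_i)_{i\in\cI}$ are independent, with $\E X_i=\mu$ and $\E(X_i-\mu)(X_i-\mu)^\top\preceq\Sigma$ for an unknown matrix $\Sigma$. The vectors $(X_i)_{i\in\cO}$ are arbitrary.
\end{Assumption}

\begin{Theorem}[Theorem~2 in the 2019 version of \cite{DL}]\label{theo:DL}
There is a randomized algorithm which, given only the data and two integers $K\in[N]$ and $u\geq1$, has the following property. If Assumption~\ref{assum} holds and $K\geq300|\cO|$ then, with probability at least $1-\exp(-K/180000)-10^{-u}$, it returns in time $\tilde O(Nd+uKd)$ a vector $\hat\mu_K$ with
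\[
\norm{\hat\mu_K-\mu}_2\leq808\left(1200\sqrt{\frac{\Tr(\Sigma)}{N}}+\sqrt{\frac{1200\norm{\Sigma}_{op}K}{N}}\right).
\]
\end{Theorem}

The proof in \cite{DL} has a stochastic half and an algorithmic half. The first controls $K$ block means in all directions at once, by bounded differences, symmetrization and contraction, and passes from directions to matrices by Gaussian rounding. The second is a descent whose directions come from a covering SDP solver \cite{PTZ}, called inside a binary search.

Both halves have since been revisited. Hopkins, Li and Zhang \cite{HLZ} and Diakonikolas, Kane and Pensia \cite{DKP} isolated the stochastic fact that is needed: once a small fraction of the block means is removed, the others have a small second moment matrix. They derive it from a uniform bound of the above kind and minimax duality. Oliveira, Rico and Thompson \cite{ORT} recently proved more general results of this type, without rounding, through counting and truncated empirical processes.

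Given this fact, the SDP can be replaced by a filter. In \cite{HLZ}, nearly linear time comes from the matrix multiplicative weights filter of Dong, Hopkins and Li \cite{DHL}. A simpler fast filter, based on a power of the empirical covariance, is due to Diakonikolas, Kane, Kongsgaard, Li and Tian \cite{DKKLT}; see also \cite{JLST,DKPP}. The filters of these last three papers are given a bound on the variance of the inliers, which tells them when to stop. In each round they run an inner downweighting procedure, tuned to take more weight from the outliers than from the inliers. Combining one of them with \cite{HLZ} or \cite{DKP}, and adapting to the unknown variance, is the simplest earlier route to Theorem~\ref{theo:DL} that we know.

The purpose of this note is to shorten both halves of that route.
\begin{itemize}
\item The good block means are selected greedily, one at a time, and a supermartingale counts the rejections (Lemma~\ref{lem:barrier}). No supremum over directions has to be controlled, so empirical processes, rounding and duality all disappear.
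\item The filter takes implicit steps of a fixed size. By construction it cannot remove more than a third of the weight, so there is no need to compare the losses of inliers and outliers. The inner procedure, the stopping test and the variance parameter all disappear.
\end{itemize}
To our knowledge these two arguments are new. The other ingredients are known; they are credited where they appear and proved in full. Our estimator is not the one of \cite{DL}: we prove the guarantee of Theorem~\ref{theo:DL} for a simpler algorithm with the same inputs, and do not reanalyze the SDP descent.

Section~\ref{sec:construction} defines the estimator and states the result. Section~\ref{sec:stochastic} contains the stochastic half and Section~\ref{sec:reweighting} the algorithmic half. Section~\ref{sec:final} puts them together and counts operations.

\section{Construction of the estimator and main result}\label{sec:construction}

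As in \cite{DL}, we fix disjoint blocks $B_1,\ldots,B_K\subset[N]$ of size $\lfloor N/K\rfloor$ and keep only the block means $\bar X_k=|B_k|^{-1}\sum_{i\in B_k}X_i$. The parameters of the algorithm are
\begin{equation}\label{eq:param}
p=\lceil\log_2(2Kd)\rceil,\qquad q=2p+1,\qquad T=pq,\qquad n=\lceil 11\log(2KT\cdot10^u)\rceil .
\end{equation}
To a nonzero vector of weights $w\in[0,1/K]^K$ we attach a mean and a scatter matrix,
\[
m(w)=\frac{\sum_kw_k\bar X_k}{\sum_kw_k},\qquad A(w)=\sum_kw_k(\bar X_k-m(w))(\bar X_k-m(w))^\top.
\]
The goal is to make $A(w)$ small while keeping most of the weight. Following \cite{DKKLT}, we measure its size by a potential, which is a weighted sum of scores:
\[
\Phi(w)=\Tr\big(A(w)^q\big)=\sum_kw_ks_k(w),\qquad s_k(w)=\norm{A(w)^p(\bar X_k-m(w))}_2^2.
\]

We start with a pruning step, as in \cite{LLVZ,HLZ}. Let $z$ be a coordinate-wise median of the block means. Set $w^{(0)}_k=0$ for the $\lfloor K/100\rfloor$ block means farthest from $z$ in Euclidean norm, and $w^{(0)}_k=1/K$ for the others.

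Then, for $t=0,\ldots,T-1$, we approximate the scores by a Johnson--Lindenstrauss sketch, as in \cite{DHL}. Write $m_t=m(w^{(t)})$ and $A_t=A(w^{(t)})$. Draw an $n\times d$ matrix $\Gamma_t$ of standard Gaussian variables, independent of each other, of the data and of the past, and set
\begin{equation}\label{eq:scores}
\tau^{(t)}_k=\norm{\Gamma_tA_t^p(\bar X_k-m_t)}_2^2,\qquad \sigma^{(t)}_k=\frac{\tau^{(t)}_k}{\sum_jw^{(t)}_j\tau^{(t)}_j},
\end{equation}
with $\sigma^{(t)}=0$ if the denominator vanishes. The update is
\begin{equation}\label{eq:update}
w^{(t+1)}_k=\frac{w^{(t)}_k}{1+\sigma^{(t)}_k/(3T)},
\end{equation}
and the estimator is $\hat\mu_K=m(w^{(T)})$.

\begin{Theorem}\label{theo:main}
Let Assumption~\ref{assum} hold, let $K\in[N]$ satisfy $K\geq300|\cO|$ and let $u\geq1$ be an integer. The vector $\hat\mu_K$ is computed in time $\tilde O(Nd+uKd)$ and, with probability at least $1-\exp(-K/800)-10^{-u}$,
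\[
\norm{\hat\mu_K-\mu}_2\leq174\sqrt{\frac{\Tr(\Sigma)}{N}}+10\sqrt{\frac{\norm{\Sigma}_{op}K}{N}}.
\]
\end{Theorem}

Theorem~\ref{theo:main} contains Theorem~\ref{theo:DL}: the inputs and hypotheses are the same, and the error and the failure probability are smaller. Running time counts arithmetic operations, comparisons and Gaussian draws at unit cost.

\section{Proof of the stochastic part of Theorem~\ref{theo:main}}\label{sec:stochastic}

The distribution of the data enters only through the following event.

\begin{Proposition}\label{prop:event}
Let $r=\big(1200\Tr(\Sigma)/N+4\norm{\Sigma}_{op}K/N\big)^{1/2}$. Let $\cE$ be the event that there is a partition $[K]=\cG\cup\cB$ with
\begin{equation}\label{eq:good}
|\cB|\leq\frac{K}{100}\qquad\text{and}\qquad\frac1K\sum_{k\in\cG}(\bar X_k-\mu)(\bar X_k-\mu)^\top\preceq r^2I_d.
\end{equation}
Under the hypotheses of Theorem~\ref{theo:main}, $\bP[\cE]\geq1-\exp(-K/800)$.
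\end{Proposition}

Up to constants, this is the fact isolated in \cite{HLZ,DKP}. We deduce it from the next lemma, whose proof keeps a sum of rank one matrices below a moving barrier. That idea is due to Batson, Spielman and Srivastava \cite{BSS}, and was applied to random vectors by Srivastava and Vershynin \cite{SV}. Both use the trace of a resolvent as potential. Here the barrier moves in the direction of the covariance, vectors may be rejected, and the potential is a determinant. Determinants are tracked under rank one updates, for other purposes, in \cite{MSS,CMP}.

\begin{Lemma}\label{lem:barrier}
Let $Z_1,\ldots,Z_K$ be independent random vectors in $\bR^d$ with $\E Z_kZ_k^\top\preceq S$, and let $b>0$. There is a random set $R\subset[K]$ such that
\[
\sum_{k\notin R}Z_kZ_k^\top\preceq bI_d+2KS\qquad\text{and}\qquad\E\,2^{|R|}\leq\exp\big(2K\Tr(S)/b\big).
\]
\end{Lemma}

\begin{proof}
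Start from $H_0=bI_d$. At step $k$, let $C_k=H_{k-1}+2S$ and $\xi_k=Z_k^\top C_k^{-1}Z_k$. If $\xi_k\leq1/2$, set $H_k=C_k-Z_kZ_k^\top$. Otherwise put $k$ in $R$ and set $H_k=C_k$. In both cases $H_k\succeq C_k/2\succ0$. Since $H_K=bI_d+2KS-\sum_{k\notin R}Z_kZ_k^\top$, the first claim follows.

We show that $M_k=2^{|R\cap[k]|}/\det H_k$ is a supermartingale. As $\det(C_k-Z_kZ_k^\top)=(1-\xi_k)\det C_k$, we have in both cases
\[
\frac{M_k}{M_{k-1}}=\frac{\det H_{k-1}}{\det C_k}\cdot\frac{1}{1-\min(\xi_k,1/2)}.
\]
Let $\theta_k=\Tr(C_k^{-1}S)$, which depends only on $Z_1,\ldots,Z_{k-1}$. Applying $x\leq e^{x-1}$ to eigenvalues gives
\begin{equation}\label{eq:det}
\det H\leq\exp\Tr(H-I_d)\qquad\text{for all }H\succ0.
\end{equation}
With $H=C_k^{-1/2}H_{k-1}C_k^{-1/2}$, this bounds the first factor by $e^{-2\theta_k}$. The second factor is at most $1+2\xi_k$, whose expectation given $Z_1,\ldots,Z_{k-1}$ is at most $1+2\theta_k\leq e^{2\theta_k}$. Hence $\E M_K\leq M_0=b^{-d}$. Finally, \eqref{eq:det} with $H=H_K/b$ gives $\det H_K\leq b^d\exp(2K\Tr(S)/b)$, and $2^{|R|}=M_K\det H_K$.
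\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:event}]
Let $Z_k=\bar X_k-\mu$ if $B_k\subset\cI$, and $Z_k=0$ otherwise. These vectors are independent, and $\E Z_kZ_k^\top\preceq S:=2K\Sigma/N$ because $\lfloor N/K\rfloor\geq N/(2K)$. Apply Lemma~\ref{lem:barrier} with $b=600\Tr(S)$. (If $S=0$, the $Z_k$ vanish almost surely and we take $R=\emptyset$.) Then $K^{-1}\sum_{k\notin R}Z_kZ_k^\top\preceq r^2I_d$ and, by Markov's inequality,
\[
\bP\big[|R|>K/150\big]\leq2^{-K/150}e^{K/300}\leq e^{-K/800}.
\]
Let $\cB$ consist of $R$ and of the at most $K/300$ indices of blocks that meet $\cO$. Then \eqref{eq:good} holds whenever $|R|\leq K/150$.
\end{proof}

\begin{Remark}[Adaptive outliers]
Proposition~\ref{prop:event}, and hence Theorem~\ref{theo:main}, also holds when an adversary inspects a clean sample and then replaces at most $K/300$ of its points. Apply Lemma~\ref{lem:barrier} to the centered block means of the clean sample, and add the modified blocks to $\cB$.
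\end{Remark}

\section{Analysis of the reweighting step \eqref{eq:update}}\label{sec:reweighting}

In this section the block means are fixed points satisfying \eqref{eq:good}, and only the matrices $\Gamma_t$ are random. We prove the following.

\begin{Theorem}\label{theo:filter}
If \eqref{eq:good} holds, then $\norm{\hat\mu_K-\mu}_2\leq5r$ with probability at least $1-10^{-u}$.
\end{Theorem}

We need three known facts about weighted means. Two of them rely on the bias--variance decomposition, in the form
\begin{equation}\label{eq:center}
A(w)\preceq\sum_kw_k(\bar X_k-x)(\bar X_k-x)^\top\qquad\text{for all }x\in\bR^d.
\end{equation}
The first is a crude bound at the starting point.

\begin{Lemma}\label{lem:start}
$\Tr(A_0)\leq4Kdr^2$.
\end{Lemma}

\begin{proof}
By \eqref{eq:good}, $\norm{\bar X_k-\mu}_\infty\leq r\sqrt K$ for all $k\in\cG$. Since $|\cG|>K/2$, the median satisfies $\norm{z-\mu}_\infty\leq r\sqrt K$ too. So the block means with $\norm{\bar X_k-z}_2^2>4Kdr^2$ all have $k\in\cB$. There are at most $\lfloor K/100\rfloor$ of them, so they receive weight zero. Take the trace in \eqref{eq:center} with $x=z$.
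\end{proof}

The second is the principle behind filtering \cite{DKKLMS,LRV,DHL}: either the weighted mean is accurate, or the good points account for a small part of the potential.

\begin{Lemma}\label{lem:mean}
Let $w\in[0,1/K]^K$ satisfy $\sum_{k\in\cG}w_k\geq1/2$, and let $a=\norm{A(w)}_{op}^{1/2}$.
\begin{enumerate}
\item[(i)] If $a\leq15r$, then $\norm{m(w)-\mu}_2\leq5r$.
\item[(ii)] If $a>15r$, then $\sum_{k\in\cG}w_ks_k(w)\leq\Phi(w)/3$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We drop $w$ from the notation. Since $\sum_kw_k(\bar X_k-m)=0$, every unit vector $v$ satisfies
\[
\Big(\sum_{k\in\cG}w_k\Big)\inr{m-\mu,v}=\sum_{k\in\cG}w_k\inr{\bar X_k-\mu,v}+\sum_{k\in\cB}w_k\inr{\bar X_k-m,v}\leq r+\frac a{10},
\]
by Cauchy--Schwarz and \eqref{eq:good}. Thus $\norm{m-\mu}_2\leq2r+a/5$, which gives (i).

If $a>15r$, the triangle inequality yields, for every unit vector $v$,
\[
\Big(\sum_{k\in\cG}w_k\inr{\bar X_k-m,v}^2\Big)^{1/2}\leq r+\norm{m-\mu}_2\leq\frac{2a}5.
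\]
Expanding the scores in an eigenbasis of $A$, we get $\sum_{k\in\cG}w_ks_k\leq\frac4{25}a^2\Tr(A^{2p})$. Now $a^2\leq\Phi^{1/q}$, and H\"older's inequality gives $\Tr(A^{2p})\leq d^{1/q}\Phi^{1-1/q}\leq2\Phi^{1-1/q}$. As $8/25<1/3$, this proves (ii).
\end{proof}

The third bounds the new potential in terms of the old scores. It rests on a trace inequality from \cite[Lemma~7]{JLT}, used in the same way in \cite{DKKLT}.

\begin{Lemma}\label{lem:potential}
If $0\leq w'\leq w$ coordinate-wise and $w'\neq0$, then $A(w')\preceq A(w)$ and $\Phi(w')\leq\sum_kw'_ks_k(w)$.
\end{Lemma}

\begin{proof}
Write $A=A(w)$, $A'=A(w')$ and $D=\sum_kw'_k(\bar X_k-m(w))(\bar X_k-m(w))^\top$. By \eqref{eq:center}, $A'\preceq D\preceq A$. Let $(e_i)$ be an orthonormal eigenbasis of $A'$, with eigenvalues $\lambda_i$. By Jensen's inequality, $\lambda_i^{2p}\leq(e_i^\top Ae_i)^{2p}\leq e_i^\top A^{2p}e_i$. Multiplying by $\lambda_i$ and summing,
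\[
\Phi(w')\leq\Tr(A^{2p}A')\leq\Tr(A^{2p}D)=\sum_kw'_ks_k(w).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:filter}]
Write $\Phi_t=\Phi(w^{(t)})$ and $s^{(t)}_k=s_k(w^{(t)})$. Given the past, $\tau_k^{(t)}$ is distributed as $s_k^{(t)}\chi^2_n$. Markov's inequality and the formula $\E e^{\lambda\chi_n^2}=(1-2\lambda)^{-n/2}$, at $\lambda=1/4$ and $\lambda=-1/2$, give $\bP[\chi^2_n\notin[n/2,2n]]\leq2e^{-n/11}$. So, with probability at least $1-2KTe^{-n/11}\geq1-10^{-u}$, every $\tau_k^{(t)}$ lies between $ns_k^{(t)}/2$ and $2ns_k^{(t)}$. We work on this event, where
\begin{equation}\label{eq:sketch}
s^{(t)}_k\leq4\,\sigma^{(t)}_k\,\Phi_t\qquad\text{for all }k\in[K]\text{ and }t<T.
\end{equation}

The update \eqref{eq:update} is chosen so that the weight a point loses is proportional to the weighted score it retains:
\begin{equation}\label{eq:implicit}
w^{(t)}_k-w^{(t+1)}_k=\frac1{3T}\,w^{(t+1)}_k\sigma^{(t)}_k.
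\end{equation}
Since $\sum_kw^{(t+1)}_k\sigma^{(t)}_k\leq1$, each round removes a total weight of at most $1/(3T)$. The weight of $\cG$ therefore stays at least $98/100-1/3>1/2$, and Lemma~\ref{lem:mean} applies to every $w^{(t)}$. By its part (i), it suffices to show that $A_T=A(w^{(T)})$ has norm at most $(15r)^2$.

Suppose not. The matrices $A_t$ decrease by Lemma~\ref{lem:potential}, so $\norm{A_t}_{op}>(15r)^2$ for all $t\leq T$. In the bound of Lemma~\ref{lem:potential}, use Lemma~\ref{lem:mean}(ii) on $\cG$, and \eqref{eq:sketch} and \eqref{eq:implicit} on $\cB$:
\[
\frac{\Phi_{t+1}}{\Phi_t}\leq\sum_k\frac{w_k^{(t+1)}s_k^{(t)}}{\Phi_t}\leq\frac13+4\sum_{k\in\cB}w^{(t+1)}_k\sigma^{(t)}_k=\frac13+12T\sum_{k\in\cB}\big(w^{(t)}_k-w^{(t+1)}_k\big).
\]
The last sum telescopes in $t$, and the initial weight of $\cB$ is at most $1/100$. So the arithmetic mean of the $T$ ratios $\Phi_{t+1}/\Phi_t$ is at most $1/3+12/100<1/2$. The same then holds for their geometric mean, that is, $\Phi_T\leq2^{-T}\Phi_0$. By \eqref{eq:param} and Lemma~\ref{lem:start},
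\[
\norm{A_T}_{op}\leq\Phi_T^{1/q}\leq2^{-p}\,\Phi_0^{1/q}\leq\frac{\Tr(A_0)}{2Kd}\leq2r^2,
\]
a contradiction.
\end{proof}

\section{The complete algorithm and its running time: proof of Theorem~\ref{theo:main}}\label{sec:final}

The construction of Section~\ref{sec:construction} reads as follows in pseudo-code.

\medskip
\begin{algorithm}[H]
\SetKwInOut{Input}{input}
\Input{$X_1,\ldots,X_N$ and integers $K\in[N]$, $u\geq1$}
Compute the block means $\bar X_1,\ldots,\bar X_K$\;
Compute their coordinate-wise median $z$ and the weights $w^{(0)}$\;
\For{$t=0,\ldots,T-1$}{
Draw $\Gamma_t$ and compute $m_t$ and $\Gamma_tA_t^p$\;
Compute $\sigma^{(t)}$ by \eqref{eq:scores} and $w^{(t+1)}$ by \eqref{eq:update}\;
}
\Return $\hat\mu_K=m(w^{(T)})$
\caption{Reweighted mean of the block means}
\end{algorithm}
\medskip

\begin{proof}[Proof of Theorem~\ref{theo:main}]
By Proposition~\ref{prop:event}, the data satisfy \eqref{eq:good} with probability at least $1-\exp(-K/800)$. Conditionally on such data, Theorem~\ref{theo:filter} gives, with probability at least $1-10^{-u}$,
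\[
\norm{\hat\mu_K-\mu}_2\leq5r\leq174\sqrt{\frac{\Tr(\Sigma)}{N}}+10\sqrt{\frac{\norm{\Sigma}_{op}K}{N}}.
\]

The block means cost $O(Nd)$ operations, and $z$ and $w^{(0)}$ cost $O(Kd\log(2K))$ by sorting. The matrix $A_t$ is never formed: as a sum of $K$ rank one matrices, it is applied to a vector in $O(Kd)$ operations. Hence $\Gamma_tA_t^p$ costs $O(npKd)$, and the rest of a round costs $O(nKd)$. Since $T=O(p^2)$ and $n=O(u+p)$, the total is
\[
O\big(Nd+(u+p)p^3Kd\big)=\tilde O(Nd+uKd).\qedhere
\]
\end{proof}

\end{document}
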